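# Soft and finite-horizon integral quadratic constraints are equivalent in stable feedback loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scherer and Veenman showed that the hypotheses of the IQC theorem imply a finite-horizon IQC with a terminal cost. They assume a rational multiplier, a stable finite-dimensional linear plant, a bounded uncertainty and a homotopy. We remove all four assumptions and obtain an equivalence. If a bounded self-adjoint multiplier strictly separates the finite-energy trajectories of two systems in a well-posed loop, then the loop is stable if and only if one explicit finite-horizon form separates all their trajectories. Both systems may be nonlinear and unstable, and the finite-horizon constraint is best possible. We also address the convexity question raised by Scherer and Veenman. Their Riccati-based invariant-ellipsoid test is equivalent to a linear matrix inequality (LMI) in the inverse multiplier. Over polyhedral families of the original multiplier, matching that test within 0.1% is NP-hard.

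## 1. Known results and what is new

A *soft* integral quadratic constraint (IQC) is an inequality $\langle u,\Pi u\rangle\ge0$ on the finite-energy trajectories $u=(z,w)$ of a system. Megretski and Rantzer [2] derive stability from soft IQCs by a homotopy argument. Dissipation arguments and transient bounds use inequalities on finite horizons. The best results I know that pass from the first kind to the second are the following.

* For rational multipliers with a positive block $\Pi_{11}$ and a negative block $\Pi_{22}$, the passage is due to Megretski [3], Veenman and Scherer [4] and Seiler [5]. Carrasco and Seiler [6] extend it to two bounded nonlinear systems. These sign conditions are also assumed in the recent work [7].
* Scherer and Veenman [1, Theorems 4 and 9] drop the sign condition on $\Pi_{22}$. They assume that $\Pi$ is rational with $\Pi_{11}\succ0$, that the plant is stable, finite-dimensional and linear time-invariant, and that the uncertainty $\Delta$ is bounded. They also require well-posedness and the IQC for all $\tau\Delta$, $0\le\tau\le1$. Their terminal cost solves an indefinite Riccati equation. The framework is developed further in [8].

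In the opposite direction, Khong [9] and Khong and Lanzon [10] recover finite-horizon stability theorems from the soft theory with gap homotopies.

Section 4 of [1] ends by asking how far the non-convex Riccati constraint can be replaced by a convex one. Convex bounds and an iterative method are given in [11, 12]. Convex terminal costs for particular uncertainty classes are given in [1, 8, 13, 14].

This paper proves the following.

1. **Theorem 1** is the equivalence stated in the abstract, together with its optimality. The multiplier may be irrational or time-varying, and no sign condition is imposed on its blocks. It need not have a bounded canonical factorization, on which the method of [1] depends.
2. **Corollary 3** is a stability test without homotopy for arbitrary multipliers.
3. **Theorem 5** makes the sufficient condition of [1, Theorem 4] necessary as well, including for unstable plants and unbounded or multivalued uncertainties. It contains [1, Theorem 9].
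4. **Theorems 6 and 7** answer the convexity question for invariant ellipsoids. A lossless convexification always exists in the variable $\Pi^{-1}$. For general convex families of $\Pi$, no tractable one exists unless P = NP.

## 2. The main theorem

Time is $[0,\infty)$ or $\mathbb N_0$. Let $H$ be the space of square-integrable signals with values in a real Hilbert space, and $H_e$ the space of locally square-integrable ones. The truncation $P_Tu$ equals $u$ for $t<T$ and zero afterwards. Put $Q_T=I-P_T$ and $H_T=Q_TH$.

A *system* is any subset of $H_e$ containing $0$. The *loop* $[\mathcal A,\mathcal B]$ with external input $r$ is the equation
$$a-b=r,\qquad a\in\mathcal A,\quad b\in\mathcal B .$$
The usual two-input feedback loop corresponds to $\mathcal A=\{(z,\Delta z)\}$ and $\mathcal B=\{(Gw,w)\}$. We use three properties of a loop.

* It is *stable* if $a-b\in H$ implies $a,b\in H$.
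* It has *finite gain* if, for some $\gamma$, $\|P_Ta\|+\|P_Tb\|\le\gamma\|P_T(a-b)\|$ for all $a\in\mathcal A$, $b\in\mathcal B$ and $T$.
* It is *continuable* if, whenever $a\in\mathcal A$, $b\in\mathcal B$, $r\in H$ and $T\ge0$ satisfy $P_Tr=P_T(a-b)$, there are $a'\in\mathcal A$ and $b'\in\mathcal B$ with
$$a'-b'=r,\qquad P_Ta'=P_Ta,\qquad P_Tb'=P_Tb .$$
We call $(a',b')$ a continuation of $(a,b)$ with input $r$.

A loop is well-posed if each $r\in H_e$ gives a unique solution, depending causally on $r$. Every well-posed loop is continuable. For linear causal $G$ this is the well-posedness of [1, 2], because the loop reduces to $z-G\Delta z=r_1-Gr_2$.

Let $\Pi$ be any bounded self-adjoint operator on $H$, and put $q(u)=\langle u,\Pi u\rangle$. We say that $\Pi$ *separates* $\mathcal A$ and $\mathcal B$ with margin $\varepsilon>0$ if
$$q(a)\ge\varepsilon\|a\|^2\quad(a\in\mathcal A\cap H),\qquad q(b)\le-\varepsilon\|b\|^2\quad(b\in\mathcal B\cap H).\tag{1}$$
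The customary form, in which the first inequality is only $q(a)\ge0$, reduces to (1) on adding a small multiple of $I$ to $\Pi$.

Let $\Pi_T=Q_T\Pi|_{H_T}$. When $\Pi_T$ is invertible, define for $u\in H_e$
$$q_T(u)=q(P_Tu)-\langle s_T,\Pi_T^{-1}s_T\rangle,\qquad s_T=Q_T\Pi P_Tu.\tag{2}$$
This depends only on $\Pi$ and $P_Tu$. The signal $s_T$ plays the role of the filter state, and the last term is a terminal cost.

**Theorem 1.** *Let $[\mathcal A,\mathcal B]$ be continuable and let (1) hold. The following are equivalent.*

*(i) The loop is stable.*

*(ii) For every $T\ge0$, the operator $\Pi_T$ is invertible with $\|\Pi_T^{-1}\|\le1/\varepsilon$, and*
$$q_T(a)\ge\varepsilon\|P_Ta\|^2\quad(a\in\mathcal A),\qquad q_T(b)\le-\varepsilon\|P_Tb\|^2\quad(b\in\mathcal B).\tag{3}$$

*(iii) The loop has finite gain.*

*If these hold, one can take $\gamma=3+4c/\varepsilon$, where $c=\|\Pi\|+\|\Pi\|^2/\varepsilon$. Moreover,*
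$$\mathcal A_\Pi=\{u\in H_e:\ q_T(u)\ge0\text{ for all }T\}$$
*is then the largest system that satisfies $q\ge0$ on its finite-energy elements and forms a continuable stable loop with $\mathcal B$.*

The margin in (3) is the same as in (1). The last assertion is the optimality statement: the soft IQC $q\ge0$, together with continuability and stability, implies no restriction on a trajectory beyond $q_T\ge0$.

## 3. Proof of Theorem 1

Suppose for now that all $\Pi_T$ have uniformly bounded inverses, and put
$$J_Tu=P_Tu-\Pi_T^{-1}Q_T\Pi P_Tu .$$
For rational multipliers this is the "stable extension" constructed by factorization in [1], where the notion is credited to Yakubovich. It corresponds to the saddle point of the games in [3, 5].

**Lemma 2.** *Let $u\in H_e$.*

*(a) $q(J_Tu+h)=q_T(u)+q(h)$ for all $h\in H_T$.*

*(b) $q_t(J_Tu+h)=q_T(u)+q_t(h)$ for all $h\in H_T$ and $t\ge T$.*

*(c) If $u\in H$, then $q_T(u)\to q(u)$ as $T\to\infty$.*

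*Proof.* Since $\Pi_T$ is invertible, $J_Tu$ is the unique $v\in H$ with
$$P_Tv=P_Tu,\qquad Q_T\Pi v=0.\tag{4}$$
Thus $\Pi J_Tu$ is orthogonal to $H_T$, and $q(J_Tu)=\langle P_Tu,\Pi J_Tu\rangle=q_T(u)$. This proves (a).

For $t\ge T$, uniqueness in (4) gives $J_tJ_Tu=J_Tu$. Also $J_th\in H_T$. Applying (a) to $J_Tu+J_th$ proves (b).

For $u\in H$, uniqueness gives $J_Tu=u-\Pi_T^{-1}Q_T\Pi u$, which tends to $u$. This proves (c). ∎

**(i) ⇒ (ii): invertibility.** Let $0\ne h\in H_T$. Continue the pair $(0,0)$ from time $T$ with input $h$. By stability we obtain $a\in\mathcal A\cap H_T$ and $b\in\mathcal B\cap H_T$ with $a-b=h$. Put $k=a+b\in H_T$. By (1) and the parallelogram law,
$$\langle\Pi_Th,k\rangle=q(a)-q(b)\ge\frac\varepsilon2\big(\|h\|^2+\|k\|^2\big)\ge\varepsilon\|h\|\|k\|.$$
The first inequality forces $k\neq0$. Hence $\|\Pi_Th\|\ge\varepsilon\|h\|$. A self-adjoint operator with this property is invertible, and its inverse has norm at most $1/\varepsilon$. Lemma 2 is now available.

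**(i) ⇒ (ii): the inequalities.** Let $a\in\mathcal A$. Continue $(a,0)$ from time $T$ with input $J_Ta\in H$. By stability, the continuation satisfies $a'\in H$, $b'\in H_T$ and $a'=J_Ta+b'$. Lemma 2(a) gives
$$q_T(a)=q(a')-q(b').\tag{5}$$
By (1), the right side is at least $\varepsilon\|a'\|^2\ge\varepsilon\|P_Ta\|^2$.

For $b\in\mathcal B$, continue $(0,b)$ with input $-J_Tb$. Then $b'=J_Tb+a'$ with $a'\in H_T$, so
$$q_T(b)=q(b')-q(a')\le-\varepsilon\|P_Tb\|^2 .$$

**(ii) ⇒ (iii) ⇒ (i).** This is the usual graph-separation estimate, as in [15]. By (2), $q_T(u)=\langle P_Tu,S_TP_Tu\rangle$ for a self-adjoint operator $S_T$ on $P_TH$ of norm at most $c$. With $r=a-b$,
$$\varepsilon\|P_Tb\|^2\le q_T(b+r)-q_T(b)\le c\|P_Tr\|\big(2\|P_Tb\|+\|P_Tr\|\big).\tag{6}$$
Therefore $\|P_Tb\|\le(1+2c/\varepsilon)\|P_Tr\|$, which gives the stated $\gamma$. Letting $T\to\infty$ gives stability.

**Maximality.** Let $\mathcal A'$ satisfy $q\ge0$ on $\mathcal A'\cap H$ and form a continuable stable loop with $\mathcal B$. The derivation of (5) applies to this loop and gives $\mathcal A'\subseteq\mathcal A_\Pi$.

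It remains to show that $\mathcal A_\Pi$ has these properties itself. Lemma 2(c) gives $q\ge0$ on $\mathcal A_\Pi\cap H$. The only property of $a$ used in (6) is $q_T(a)\ge0$, so $[\mathcal A_\Pi,\mathcal B]$ is stable.

For continuability, let $a\in\mathcal A_\Pi$, $b\in\mathcal B$ and $r\in H$ satisfy $P_Tr=P_T(a-b)$. In the original loop, continue $(0,b)$ with input $r-J_Ta$. This gives $h\in\mathcal A\cap H_T$ and $b'\in\mathcal B$ with $P_Tb'=P_Tb$. Put $a'=J_Ta+h$. Then $a'-b'=r$ and $P_Ta'=P_Ta$.

For $t\le T$ we have $q_t(a')=q_t(a)\ge0$. For $t\ge T$, Lemma 2(b) and (3) give $q_t(a')=q_T(a)+q_t(h)\ge0$. Hence $a'\in\mathcal A_\Pi$. ∎

**Remark.** By (4), $S_T=\Pi J_T$ on $P_TH$, so $P_T\Pi^{-1}S_T=I$ there. Both factors are self-adjoint on $P_TH$, and therefore
$$S_T^{-1}=P_T\Pi^{-1}|_{P_TH}.\tag{7}$$
The inverse of the finite-horizon form is thus linear in $\Pi^{-1}$. This motivates Theorem 6.

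## 4. Consequences

Because $q_T$ depends only on $\Pi$, the two halves of (3) may come from different loops.

**Corollary 3 (no homotopy).** *Suppose that $\Pi$ separates $\mathcal A$ and $\mathcal B_0$, and also separates $\mathcal A_0$ and $\mathcal B$. If $[\mathcal A,\mathcal B_0]$ and $[\mathcal A_0,\mathcal B]$ are continuable and stable, then $[\mathcal A,\mathcal B]$ has finite gain, whether or not it is continuable.*

*Proof.* Take the smaller of the two margins. Theorem 1 for the first loop gives (3) for $\mathcal A$, and for the second it gives (3) for $\mathcal B$. Apply (6). ∎

The choice $\mathcal A_0=\{(z,0)\}$, $\mathcal B_0=\{(0,w)\}$ with rational $\Pi$ recovers [6, Corollary 2].

Homotopy hypotheses also yield finite-horizon certificates. Call a family $(\mathcal A_\tau)_{0\le\tau\le1}$ *gap-continuous* (compare [16]) if the following holds for every $\delta>0$ and some $\nu>0$ depending on $\delta$: whenever $|\sigma-\tau|<\nu$, $a\in\mathcal A_\sigma$ and $T\ge0$, some $\bar a\in\mathcal A_\tau$ satisfies $\|P_T(a-\bar a)\|\le\delta\|P_Ta\|$.

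**Corollary 4.** *Let $\mathcal A_\tau$ and $\mathcal B_\tau$ be gap-continuous families forming continuable loops. Suppose they are separated, with a common margin, by uniformly bounded multipliers. If the loop at $\tau=0$ is stable, then (i)–(iii) hold for every $\tau$.*

*Proof.* We use the continuation step of [2]. By Theorem 1, all stable loops in the family have a common gain bound $\gamma$. Choose $\delta$ with $\delta(1+\gamma)=1/2$.

Suppose loop $\tau$ is stable and $|\sigma-\tau|<\nu$. For $a\in\mathcal A_\sigma$ and $b\in\mathcal B_\sigma$, put $n=\|P_Ta\|+\|P_Tb\|$. The gain bound for the approximants $\bar a,\bar b$ gives
$$(1-\delta)n\le\gamma\big(\|P_T(a-b)\|+\delta n\big).$$
So $n\le2\gamma\|P_T(a-b)\|$, and loop $\sigma$ is stable. Finitely many steps cover $[0,1]$. ∎

For bounded causal $\Delta$, the graphs of $\tau\Delta$ are gap-continuous. Corollary 4 therefore covers the theorem of [2] for all bounded measurable multipliers.

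**Example: a multiplier with no bounded canonical factorization.** Let
$$\Pi(i\omega)=\begin{pmatrix}0&\bar k\\ k&0\end{pmatrix},\qquad k=e^{i(\pi/4)\operatorname{sgn}\omega}.$$
This separates $\Delta=1$ and $G=-1$ with margin $1/\sqrt2$. Their loop is well-posed and stable, so (3) holds.

Suppose that $\Pi=\tilde\Psi^*R\tilde\Psi$ with constant $R$ and $\tilde\Psi^{\pm1}\in H_\infty$. The adjoint of a stable causal convolution preserves the space of signals $e^{-t}v$ with $v$ constant. Hence $\Pi^{-1}(0,e^{-t})$ would have a bounded Laplace transform.

Now let $\hat u_1(s)=s^{-1/4}/(s+1)$, which lies in $H_2$ and is unbounded. On the imaginary axis,
$$k\hat u_1=\frac1{s+1}+\frac{(-s)^{-1/4}-1}{s+1},$$
and the last term lies in $H_2$ of the left half-plane. Thus $\Pi(u_1,0)=(0,e^{-t})$, a contradiction.

## 5. The state-space theorem

From now on time is continuous and $\Pi=\Psi^*M\Psi$ is rational, with $M=M^\top$ and
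$$\dot\xi=A_\Psi\xi+B_\Psi u,\qquad y=C_\Psi\xi+D_\Psi u,\qquad A_\Psi\text{ Hurwitz}.$$
Initial states are zero unless specified. Frequency-domain inequalities hold on $i\mathbb R\cup\{\infty\}$. Put $R=D_\Psi^\top MD_\Psi$.

We use the following classical theorem [17]. The operator $\Pi$ on $L_2[0,\infty)$ is invertible if and only if $R$ is invertible and
$$A_\Psi^\top Z+ZA_\Psi+C_\Psi^\top MC_\Psi=F^\top RF,\qquad F=R^{-1}(B_\Psi^\top Z+D_\Psi^\top MC_\Psi),\tag{8}$$
has a symmetric solution with $A_\Psi-B_\Psi F$ Hurwitz. This *stabilizing* solution is unique.

For the stabilizing solution, put $\tilde y=F\xi+u$. Then
$$\tfrac{d}{dt}\,\xi^\top Z\xi+y^\top My=\tilde y^\top R\tilde y.\tag{9}$$
The map $\tilde\Psi:u\mapsto\tilde y$ and its inverse are bounded and causal, and $\Pi=\tilde\Psi^*R\tilde\Psi$. The signal $\tilde\Psi^{-1}P_T\tilde\Psi u$ satisfies (4), so it equals $J_Tu$. Consequently,
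$$q_T(u)=\int_0^T\tilde y^\top R\tilde y\,dt=\int_0^Ty^\top My\,dt+\xi(T)^\top Z\xi(T).\tag{10}$$
Nonnegativity of the last expression for all $T$ is the *finite-horizon IQC with terminal cost $Z$* of [1].

Let $G$ be the plant $\dot x=Ax+Bw$, $z=Cx+Dw$, and let $\mathcal B=\{(Gw,w)\}$. Drive the filter with $u=(z,w)$ and write $\eta=(\xi,x)$. The Kalman–Yakubovich–Popov (KYP) inequality for $X=X^\top$ is
$$2\eta^\top X\dot\eta+y^\top My<0\qquad\text{for all }(\eta,w)\ne0.\tag{11}$$
In such inequalities, dotted variables stand for the right sides of the state equations.

**Theorem 5.** *Let $(A,B)$ be stabilizable, $(A,C)$ detectable, and (11) feasible. Let $\mathcal A$ be any system for which $[\mathcal A,\mathcal B]$ is continuable. Assume one of the following:*

*(H1) $q(a)\ge\varepsilon\|a\|^2$ on $\mathcal A\cap H$ for some $\varepsilon>0$.*

*(H2) $q\ge0$ on $\mathcal A\cap H$, $A$ is Hurwitz, and $\Pi_{11}\succ0$.*

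*Then the following are equivalent.*

*(a) The loop is stable.*

*(b) Equation (8) has a stabilizing solution $Z$, the system $\mathcal A$ satisfies the finite-horizon IQC with terminal cost $Z$, and every solution $X$ of (11) satisfies $X\succ\operatorname{diag}(Z,0)$.*

*(c) $\mathcal A$ satisfies the finite-horizon IQC with some terminal cost $Z$, and some solution $X$ of (11) satisfies $X\succ\operatorname{diag}(Z,0)$.*

If only $q\ge0$ is known, replacing $\Pi$ by $\Pi+\delta I$ for small $\delta>0$ gives (H1) and keeps (11) feasible. Case (H2), combined with Corollary 4, gives [1, Theorem 9].

*Proof.* (a) ⇒ (b). Along a plant trajectory with $(z,w)\in H$, detectability gives $\eta,\dot\eta\in L_2$, and hence $\eta(t)\to0$. Integrating (11) gives the second inequality in (1), with some margin.

Put $\mathcal A_0=\mathcal A$ under (H1), and $\mathcal A_0=\{(z,0)\}$ under (H2). In both cases $[\mathcal A_0,\mathcal B]$ is continuable, stable and separated by $\Pi$. By Theorem 1 with $T=0$, $\Pi$ is invertible, so the stabilizing solution $Z$ exists. Maximality gives $\mathcal A\subseteq\mathcal A_\Pi$, which by (10) is the finite-horizon IQC.

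Let $X$ solve (11), put $\tilde X=X-\operatorname{diag}(Z,0)$, and fix $\eta_0=(\xi_0,x_0)\neq0$. Let $h\in H$ be the filter input generated from $\xi_0$ by the feedback $h=-F\xi$. It makes $\tilde y=0$. By stabilizability, the plant has a trajectory $u_0=(z_0,w_0)\in H$ starting at $x_0$.

By continuability and stability, we can solve $a-b=u_0-h$ with $a\in\mathcal A_0\cap H$ and $b\in\mathcal B\cap H$. Then
$$u=u_0+b=h+a$$
is a finite-energy plant trajectory starting at $x_0$. Applied to the filter with initial state $\xi_0$, it produces $\tilde y=\tilde\Psi a$. Integrating (11) and using (9) gives, for some $\delta>0$,
$$\eta_0^\top\tilde X\eta_0\ge q(a)+\delta\|\eta\|^2>0 .$$

(b) ⇒ (c) is immediate.

(c) ⇒ (a) is the argument of [1]. Let $a=b+r$, let $x$ be the plant state for $b$, and drive the filter with $a$. The form $2\eta^\top X\dot\eta+y^\top My$ in $(\eta,w,r)$ is negative definite on $r=0$. It is therefore at most $-\delta|b|^2+c'|r|^2$ for some $\delta,c'>0$. Integration and (c) give $\delta\|P_Tb\|^2\le c'\|P_Tr\|^2$. ∎

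## 6. The Riccati test is convex in the inverse multiplier

Let $A$ be Hurwitz, and consider
$$\dot x=Ax+Bw+B_dd,\qquad z=Cx+Dw+D_dd,\qquad e=C_ex.$$
We say that $\Pi=\Psi^*M\Psi$ *certifies* a matrix $Y\succ0$ if $\Pi_{11}\succ0$, equation (8) has a stabilizing solution $Z$, and some $X=X^\top$ satisfies
$$2\eta^\top X\dot\eta+y^\top My-|d|^2<0\qquad\text{for all }(\eta,w,d)\neq0,\tag{P1}$$
$$X-\operatorname{diag}(Z,0)\succ\operatorname{diag}(0,C_e^\top Y^{-1}C_e).\tag{P2}$$
This is the invariant-ellipsoid test of [1] with the Riccati terminal cost. Suppose that $w=\Delta z$ satisfies the soft IQC and forms a continuable stable loop with $G$. Then Theorem 5 and integration of (P1) give
$$e(T)^\top Y^{-1}e(T)\le\|P_Td\|^2\qquad\text{for all }T.\tag{12}$$
The obstacle to optimizing over multipliers is the nonlinear dependence of $Z$ on $M$.

Now let $\Theta=\Phi N\Phi^*$ have the size of $\Pi$, where $N=N^\top$ and $\Phi=(A_\Phi,B_\Phi,C_\Phi,D_\Phi)$ has $A_\Phi$ Hurwitz. The filter $\Phi$ need not be square. Define a dual system with input $\lambda$ and state $\chi=(\zeta,p)$ by
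$$\begin{aligned}
\dot p&=A^\top p+C^\top\lambda,& g&=(-\lambda,\ B^\top p+D^\top\lambda),& f&=B_d^\top p+D_d^\top\lambda,\\
\dot\zeta&=A_\Phi^\top\zeta+C_\Phi^\top g,& v&=B_\Phi^\top\zeta+D_\Phi^\top g.
\end{aligned}$$
For $W=W^\top$, partitioned like $\chi$, consider
$$2\chi^\top W\dot\chi-v^\top Nv+|f|^2<0\qquad\text{for all }(\chi,\lambda)\ne0,\tag{D1}$$
$$Y\succ C_eW_{22}C_e^\top .\tag{D2}$$

**Theorem 6.** *The following are equivalent.*

*(a) $\Theta$ is invertible on $i\mathbb R\cup\{\infty\}$, and $\Pi=\Theta^{-1}$ certifies $Y$ in one, or equivalently every, representation $\Psi^*M\Psi$.*

*(b) $\Theta_{22}\prec0$, and (D1)–(D2) have a solution $W$.*

For fixed $\Phi$, conditions (D1) and (D2) are LMIs jointly in $(N,W,Y)$, and the KYP lemma turns $\Theta_{22}\prec0$ into another LMI. They contain no Riccati equation and no terminal cost, and they give (12) for nonlinear $\Delta$ as well.

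Inverse multipliers are a known tool in synthesis; see, for example, [19]. We use the standard dualization lemma [18]: if $\Omega$ is a nonsingular Hermitian matrix with exactly $\dim\mathcal S$ negative eigenvalues, then $\Omega\prec0$ on the subspace $\mathcal S$ if and only if $\Omega^{-1}\succ0$ on $\mathcal S^\perp$.

*Proof.* **Step 1: feasibility of (D1)–(D2) depends on $(\Phi,N)$ only through $\Theta$.** We claim that it is equivalent to the existence of $\delta>0$ with
$$\|f\|^2-\int_0^\infty v^\top Nv\,dt\le\mu^\top Y\mu-\delta\big(|\mu|^2+\|\lambda\|^2\big)\tag{13}$$
for all $\mu$ and all $\lambda\in L_2$, where $\chi(0)=(0,C_e^\top\mu)$.

Integrating (D1) and using (D2) gives (13). Conversely, assume (13). Since the dual system is stable, $\|\chi\|^2$ is bounded by a multiple of $|\mu|^2+\|\lambda\|^2$. So (13) persists, with $\delta/2$ in place of $\delta$, after adding $\delta'(\|\chi\|^2+\|\lambda\|^2)$ to its left side for small $\delta'>0$.

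For arbitrary $\chi(0)$, this modified left side is a bounded quadratic form in $(\chi(0),\lambda)$. Taking $\mu=0$ shows that it is uniformly concave in $\lambda$. Its maximum over $\lambda$ is therefore a quadratic form $\chi(0)^\top W\chi(0)$, and this $W$ satisfies (D2). Concatenating inputs gives
$$\chi(0)^\top W\chi(0)\ge\chi(t)^\top W\chi(t)+\int_0^t\big(|f|^2-v^\top Nv+\delta'|\chi|^2+\delta'|\lambda|^2\big)\,ds .$$
Differentiating at $t=0$ with a constant input gives (D1). This proves the claim.

Finally, $\zeta(0)=0$ implies
$$\int_0^\infty v^\top Nv\,dt=\frac1{2\pi}\int_{\mathbb R}\hat g^*\,\Theta(i\omega)^\top\hat g\,d\omega ,$$
so (13) involves $(\Phi,N)$ only through $\Theta$.

**Step 2: dualization in a canonical representation.** Suppose that (8) has a stabilizing solution and that $R$ has $n_z$ positive and $n_w$ negative eigenvalues. Represent $\Theta=\Pi^{-1}$ by
$$\Phi=\tilde\Psi^{-1}=(A_\Psi-B_\Psi F,\ B_\Psi,\ -F,\ I),\qquad N=R^{-1}.\tag{14}$$
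Let $\tilde X=X-\operatorname{diag}(Z,0)\succ0$ and $W=\tilde X^{-1}$. By a Schur complement, $Y\succ0$ together with (P2) is equivalent to (D2).

By (9), condition (P1) says that
$$\Omega=\operatorname{diag}\left(\begin{pmatrix}0&\tilde X\\ \tilde X&0\end{pmatrix},\,R,\,-I\right)$$
is negative definite on the subspace $\mathcal S=\{(\eta,\dot\eta,\tilde y,d)\}$. This subspace has dimension $n_\eta+n_w+n_d$, which is the number of negative eigenvalues of $\Omega$.

We have $\dot\xi=A_\Phi\xi+B_\Phi\tilde y$ and $u=C_\Phi\xi+\tilde y$. Substitution gives
$$\zeta^\top\dot\xi-\dot\zeta^\top\xi=v^\top\tilde y-g^\top u,\qquad p^\top\dot x-\dot p^\top x=g^\top u+f^\top d .$$
Adding these identities shows that every vector $(\dot\chi,-\chi,v,f)$ is orthogonal to $\mathcal S$. These vectors depend injectively on $(\chi,\lambda)$. They form a space of dimension $n_\eta+n_z$, which is therefore $\mathcal S^\perp$.

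On this space, the form of $\Omega^{-1}$ is $-2\chi^\top W\dot\chi+v^\top Nv-|f|^2$. By the dualization lemma, (P1) is equivalent to (D1).

**Step 3: (a) ⇒ (b).** At each frequency, $\Pi$ is positive definite on $\{(z,0)\}$. By (P1) and the KYP lemma, it is negative definite on $\{(Gw,w)\}$. So it has $n_z$ positive and $n_w$ negative eigenvalues, and the same holds for $R=\Pi(\infty)$. Dualization gives $\Theta_{22}\prec0$. Steps 2 and 1 give (D1)–(D2).

**Step 4: (b) ⇒ (a).** Taking $\mu=0$ in (13) gives
$$(-I\ \ G)\,\Theta\,(-I\ \ G)^*\succ0 .$$
Together with $\Theta_{22}\prec0$, this shows that $\Theta$ is invertible, with $n_z$ positive and $n_w$ negative eigenvalues. By dualization, $\Pi=\Theta^{-1}$ has $\Pi_{11}\succ0$ and is negative definite on $\{(Gw,w)\}$.

Take any representation $\Pi=\Psi^*M\Psi$. By the KYP lemma, (11) is feasible. Theorem 5 with $\Delta=0$ provides the stabilizing solution $Z$. By Step 1, (D1)–(D2) have a solution $W$ in the representation (14). By Step 2, it remains only to show $W\succ0$.

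Fix $\chi_0=(\zeta_0,p_0)\neq0$. The input
$$h(t)=-B_\Psi^\top e^{A_\Psi^\top t}\zeta_0,$$
applied to the dual filter in place of $g$, produces $v=0$. Write $h=(h_1,h_2)$ and choose $\lambda=-h_1$. Then $g-h=(0,k)$ for some $k\in L_2$, and $v$ is the zero-state response of the dual filter to $(0,k)$. Since $\Theta_{22}\prec0$, we have $\int_0^\infty v^\top Nv\,dt\le0$. Integrating (D1) yields
$$\chi_0^\top W\chi_0>\|f\|^2-\int_0^\infty v^\top Nv\,dt\ge0 .\qquad\blacksquare$$

Theorem 6 gives an exact semidefinite program for any family whose inverses $\Phi N\Phi^*$ have an LMI description. For example, the multipliers for a real parameter in [1, Section 5] have the form
$$\Pi=V^\top\begin{pmatrix}0&U\\U^*&0\end{pmatrix}V,\qquad U+U^*\succ0,$$
with $V$ constant and invertible. Their inverses are real-linear in $U^{-1}$, and the constraint is equivalent to $U^{-1}+U^{-*}\succ0$. It suffices to parametrize $U^{-1}$ instead of $U$.

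## 7. Hardness in the original multiplier

Inversion need not preserve convexity of a family of multipliers. We show that, in general, this obstacle cannot be removed.

An instance consists of a plant with scalar output $e$, a filter $\Psi$, and a polyhedral cone $\mathcal M$ of matrices $M$. The cone is described by linear inequalities on linear parameters, and all data are rational. Define two numbers:

* $Y_{\rm Ric}$ is the infimum of the values $Y$ certified by some $M\in\mathcal M$.
* $Y_{\rm true}$ is the infimum of the values $Y$ for which (12) holds for every bounded causal $\Delta$ satisfying all the soft IQCs in $\mathcal M$.

**Theorem 7.** *It is NP-hard to compute a number in $[\,Y_{\rm true},\ 1.001\,Y_{\rm Ric}\,]$. This holds even with two plant states, one filter state, and $\Pi_{11}\succ0$, $\Pi_{22}\prec0$ for all nonzero $M\in\mathcal M$.*

Thus, unless P = NP, no polynomial-time test is always valid and within 0.1% of the Riccati test. This applies in particular to tests based on convex sets of terminal costs.

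*Proof.* We reduce from MAX-CUT, whose value is NP-hard to approximate within any factor smaller than $17/16$ [20]. Take a loopless multigraph with $n$ vertices and $m\ge1$ edges. Let $K\in\mathbb R^{m\times n}$ be its signed incidence matrix.

**The multipliers.** Let $z=(z_1,z_2)\in\mathbb R\times\mathbb R^m$ and $w\in\mathbb R$. The filter is $\dot\xi=-\xi+z_1$, $y=(\xi,z_1,z_2,w)$. For $\theta\in[-1,1]^n$ define
$$y^\top M_\theta y=z_1^2+8m|z_2|^2+2\xi\,z_2^\top K\theta-w^2 ,$$
and let $\mathcal M=\{\ell M_\theta:\ell\ge0,\ \theta\in[-1,1]^n\}$. This cone is parametrized linearly by $(\ell,\ell\theta)$, subject to $|\ell\theta_i|\le\ell$.

Put $\rho_\theta=|K\theta|^2/(8m)\le\frac12$ and $\kappa_\theta=1-\sqrt{1-\rho_\theta}$, so that $2\kappa_\theta-\kappa_\theta^2=\rho_\theta$. Expansion gives
$$y^\top M_\theta y-\kappa_\theta\tfrac d{dt}\xi^2=\sigma_\theta-w^2,\qquad \sigma_\theta=(z_1-\kappa_\theta\xi)^2+8m\Big|z_2+\frac{\xi K\theta}{8m}\Big|^2.\tag{15}$$
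This is (9), with closed-loop pole $\kappa_\theta-1<0$. Hence, for $\ell>0$, the stabilizing solution for $\ell M_\theta$ is $Z=-\ell\kappa_\theta$. The identity also gives the stated signs of $\Pi_{11}$ and $\Pi_{22}$.

The convex function $\rho_\theta$ attains its maximum at a vertex $\theta_*$ of the cube. Its maximum is
$$\rho=\frac{\operatorname{maxcut}}{2m}\in\Big[\frac14,\frac12\Big].$$
Write $\kappa=\kappa_{\theta_*}$ and $c=\sqrt{1-\kappa/2}$.

**The plant.** Take
$$\dot x_1=-x_1+d,\qquad\dot x_2=-x_2+w,\qquad z=(d,0),\qquad e=x_1+x_2 .$$
Here $G=0$, so every bounded causal $\Delta$ gives a well-posed stable loop. By (12), $Y_{\rm true}\le Y_{\rm Ric}$. We prove that
$$Y_{\rm true}=Y_{\rm Ric}=\tfrac12(1+c)^2.\tag{16}$$

**Upper bound.** Use the multiplier $\ell M_{\theta_*}$ with $\ell=1/(c+c^2)<1$, and take
$$\eta^\top X\eta=\alpha x_1^2+\beta x_2^2+L(\xi-x_1)^2,$$
where $0<\alpha<2(1-\ell)$, $0<\beta<2\ell$ and $L>0$. The form in (P1) is
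$$\big[2\alpha x_1(d-x_1)-(1-\ell)d^2\big]+\big[2\beta x_2(w-x_2)-\ell w^2\big]-2L(\xi-x_1)^2,$$
which is negative definite. Minimizing over $\xi$ shows that (P2) holds when
$$Y>\Big(\alpha+\frac{L\ell\kappa}{L+\ell\kappa}\Big)^{-1}+\frac1\beta .$$
Let $\alpha$ and $\beta$ tend to their upper limits and let $L\to\infty$. This gives
$$Y_{\rm Ric}\le\frac12\Big(\frac1{1-\ell c^2}+\frac1\ell\Big)=\frac12(1+c)^2 .$$

**Lower bound.** For an input $z$, let $t_*=\sup\{t:P_tz_2=0\}$. Define a causal operator $w=\Delta z$ by
$$w(t)=\sqrt{(z_1-\kappa\xi)^2+\rho\xi^2}\quad(t<t_*),\qquad w(t)=0\quad(t\ge t_*).$$
Before $t_*$ we have $w^2=z_1^2-\kappa\frac d{dt}\xi^2$, so $\Delta$ has gain at most one. On the same interval, $\sigma_\theta=z_1^2-\kappa_\theta\frac d{dt}\xi^2$. For $z\in L_2$, identity (15) and $\sigma_\theta\ge0$ therefore give
$$\int_0^\infty y^\top M_\theta y\,dt\ge\int_0^{t_*}(\sigma_\theta-w^2)\,dt=(\kappa-\kappa_\theta)\,\xi(t_*)^2\ge0,$$
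where $\xi(\infty)=0$. So $\Delta$ satisfies every IQC in $\mathcal M$.

In the loop, $z_2=0$. Choose $d(t)=e^t$. As $t\to\infty$,
$$x_1=\xi\sim\tfrac12e^t,\qquad w\sim ce^t,\qquad x_2\sim\tfrac c2e^t,\qquad\|P_td\|^2\sim\tfrac12e^{2t},$$
where we used $(1-\kappa/2)^2+\rho/4=c^2$. Thus $(x_1+x_2)^2/\|P_td\|^2\to\frac12(1+c)^2$, which proves (16).

**The approximation gap.** The common value in (16) is
$$\phi(\rho)=\tfrac12(1+c)^2,\qquad c^2=\tfrac12\big(1+\sqrt{1-\rho}\big).$$
On $[\frac14,\frac12]$ we have $\phi\le2$ and
$$\phi'(\rho)=-\frac{1+c}{8c\sqrt{1-\rho}}\le-\frac14 .$$
A number in $[\phi(\rho),1.001\,\phi(\rho)]$ therefore locates $\rho$ in an interval of length at most $0.008$. Since $\rho\ge\frac14$, it determines the maximum cut within a factor $1.032<17/16$. ∎
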